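\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Out}{\operatorname{Out}}

\title{Cycle lengths in $3$-connected graphs of small diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that there are absolute constants $K,c>0$ with the following property. If a $3$-connected graph with maximum degree $\Delta$ and diameter $D$ has a cycle of length $L$, then it has a cycle of every length $N\equiv L\pmod 2$ with $(\Delta D)^K\le N\le L-L^{1-c}$.

Thus a sparse $3$-connected graph of small diameter has almost all the cycle lengths permitted by its longest even and its longest odd cycle. No expansion is assumed, and the result applies to cubic graphs. It follows that the Erd\H{o}s--Gy\'arf\'as conjecture holds for large $3$-connected $n$-vertex graphs of bounded degree and diameter at most $n^{\varepsilon}$, and that a question of Martinsson and Steiner on cycle lengths modulo $k$ has a positive answer for expanders of maximum degree at most $n^{\varepsilon}$. The dependence on $D$ is best possible up to the value of $K$.
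\end{abstract}

\maketitle

\section{Introduction}

When does one long cycle in a graph force cycles of all shorter lengths? For dense graphs there is a very satisfying answer. Gould, Haxell and Scott~\cite{ghs} proved that a large $n$-vertex graph of minimum degree at least $\gamma n$ has a cycle of every even length from $4$ up to the length of its longest even cycle, less a constant depending on $\gamma$.

Much is also known when the degree is a large constant. Bollob\'as~\cite{bollobas} showed that for odd $k$, large average degree forces cycles of all lengths modulo $k$, and sharp minimum degree conditions were found by Gao, Huo, Liu and Ma~\cite{ghlm}. Sudakov and Verstra\"ete~\cite{sv} found long intervals of even cycle lengths in graphs of large degree and girth. Liu and Montgomery~\cite{lm} constructed cycles of prescribed even lengths in sublinear expanders, and deduced that a sufficiently large constant average degree forces a cycle whose length is a power of two.

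Our understanding is far poorer when the degree may be as small as three. Bondy and Vince~\cite{bv} proved that minimum degree three gives two cycles whose lengths differ by one or two, and Lyngsie and Merker~\cite{lyngsie} proved that for odd $k$, large $3$-connected cubic graphs have cycles of all lengths modulo $k$. In a Hamiltonian $n$-vertex graph of minimum degree three, there is a second cycle of length $n-o(n)$ by a theorem of Gir\~ao, Kittipassorn and Narayanan~\cite{gkn} (see also~\cite{wyyz}), and there are $n^{1-o(1)}$ different cycle lengths by a theorem of Buci\'c, Gishboliner and Sudakov~\cite{bgs}. None of these results produces a cycle of a prescribed length. The best-known problem of this kind is the conjecture of Erd\H{o}s and Gy\'arf\'as~\cite{erdos} that minimum degree three forces a cycle whose length is a power of two. It has been verified in special classes, such as $3$-connected cubic planar graphs~\cite{hk} and graphs of diameter two~\cite{carr}.

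A natural substitute for density is expansion. An $n$-vertex graph is an \emph{$\alpha$-expander} if every set $X$ of at most $n/2$ vertices has at least $\alpha|X|$ neighbors outside $X$. Friedman and Krivelevich showed that in such graphs a wide range of lengths can be approximated.

\begin{theorem}[cf.~Theorem~1 in~\cite{fk}]\label{thm:fk}
For every $\alpha\in(0,1]$ there are $a_1,a_2,A>0$ such that every sufficiently large $n$-vertex $\alpha$-expander has, for each integer $\ell\in[a_1\log n,a_2n]$, a cycle of length between $\ell$ and $\ell+A$.
\end{theorem}

Building on this, Martinsson and Steiner~\cite{ms} proved that large $\alpha$-expanders have cycles of all lengths modulo $k$ when $\alpha>\frac1{p-1}$, where $p$ is the least prime factor of $k$. Subdivided cubic expanders show that neither the error term $A$ nor a lower bound on $\alpha$ can be avoided. These examples are not $3$-connected, and Martinsson and Steiner asked whether, for all $\alpha>0$ and odd $k$, large $3$-connected $\alpha$-expanders have cycles of all lengths modulo $k$.

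We show that in sparse $3$-connected graphs much more is true. Lengths can be prescribed exactly, they can be prescribed almost up to the length of a longest cycle of the same parity, and expansion can be replaced by small diameter.

\begin{theorem}\label{thm:main}
There are absolute constants $K,c>0$ such that the following holds. Let $G$ be a $3$-connected graph with maximum degree at most $\Delta$ and diameter at most $D$, and let $e$ be an edge of $G$ which lies on a cycle of length $L$. Then $e$ lies on a cycle of length $N$ for every integer $N\equiv L\pmod 2$ with
$$(\Delta D)^K\le N\le L-L^{1-c}.$$
\end{theorem}

This is a sparse counterpart of the theorem of Gould, Haxell and Scott. Let $L_0$ and $L_1$ be the lengths of a longest even and a longest odd cycle, with $L_1=0$ for bipartite graphs. If $\Delta D=(L_0+L_1)^{o(1)}$, then Theorem~\ref{thm:main} determines the set of cycle lengths up to $o(L_0+L_1)$ values. For instance, a Hamiltonian $3$-connected cubic graph of diameter $n^{o(1)}$ has cycles of all even lengths from $n^{o(1)}$ to $n-n^{1-c}$. Small diameter is a much weaker assumption than expansion: there are $3$-connected cubic planar graphs with logarithmic diameter and treewidth three. By adding an edge $xy$ and taking it as $e$, one also obtains the analogous statement for paths between two given vertices $x,y$.

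We record two consequences. The first answers the question of Martinsson and Steiner under a mild bound on the degrees, even for moduli linear in $n$. The question remains open without such a bound.

\begin{corollary}\label{cor:mod}
There is an absolute constant $\varepsilon>0$, and for every $\alpha\in(0,1]$ a constant $a>0$, such that every sufficiently large $3$-connected $n$-vertex $\alpha$-expander of maximum degree at most $n^\varepsilon$ has cycles of all lengths modulo $k$, for every odd $k\le an$.
\end{corollary}

\begin{corollary}\label{cor:eg}
For every $\Delta$ there is $\varepsilon>0$ such that every sufficiently large $3$-connected $n$-vertex graph with maximum degree at most $\Delta$ and diameter at most $n^\varepsilon$ has a cycle whose length is a power of two.
\end{corollary}

As in~\cite{lm,ms}, our proof builds a closed chain of cycles, each of which can be traversed in two ways. In those papers the chain is grown in an unused part of an expander. Here the given cycle may cover the whole graph, and almost all of it has to be kept. We therefore create room by rerouting the cycle, and the main point is that small diameter always allows this at a small cost. Rerouting along ordered families of chords appears in~\cite{bgs,gkn}, and the idea of combining length differences at many scales appears in~\cite{bgs}. To obtain differences of one or two we use non-separating cycles, following Tutte~\cite{tutte} and Bondy and Vince~\cite{bv}.

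Subdivided expanders show that $3$-connectivity cannot be weakened to $2$-connectivity in Theorem~\ref{thm:main}. The next proposition shows that the lower end of the interval must grow at least linearly with the diameter.

\begin{proposition}\label{prop:example}
For every $m\ge3$ there is a Hamiltonian $3$-connected cubic graph with $4m$ vertices and diameter at most $m+2$ in which no multiple of $4$ strictly between $4$ and $2m$ is a cycle length.
\end{proposition}

\medskip

\textbf{Structure of the paper.} Section~\ref{sec:not} fixes notation. Section~\ref{sec:proofs} contains the proof of Theorem~\ref{thm:main}, followed by those of the two corollaries and of Proposition~\ref{prop:example}. Some open problems are collected in Section~\ref{sec:op}.

\section{Notation}\label{sec:not}

Graphs are finite and simple, and \emph{disjoint} means vertex-disjoint. We write $\ell(P)$ for the number of edges of a path or cycle $P$. The \emph{parity} of a cycle is the parity of its length. For a subgraph $H$, an \emph{$H$-path} is a path with at least one edge which has both ends in $H$ and has no other vertex and no edge in $H$.

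We use three standard facts without further reference.
\begin{itemize}
\item A sequence of $(a-1)^2+1$ distinct numbers has a monotone subsequence of length $a$ (the Erd\H{o}s--Szekeres theorem).
\item If a finite family of intervals has no $a+1$ pairwise disjoint members, then some $a$ points meet all its members.
\item If a graph has $r+1$ disjoint $A$--$B$ paths, then for any $r$ disjoint $A$--$B$ paths there are $r+1$ disjoint $A$--$B$ paths whose ends in $B$ include those of the given ones (the augmenting form of Menger's theorem). Here an $A$--$B$ path meets $A$ only in its first vertex and $B$ only in its last.
\end{itemize}

\section{Proofs}\label{sec:proofs}

We prove Theorem~\ref{thm:main} with $K=10^8$ and $c=10^{-5}$, and make no attempt to optimize these values. Until its proof is complete, we fix $G,\Delta,D,e,L,N$ as in its statement and put
$$q:=\lfloor N^{10^{-6}}\rfloor,\qquad s:=\lfloor N/q^{20}\rfloor,\qquad h:=q^{21}.$$
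Note that $q\ge(\Delta D)^{100}\ge10^{20}(\Delta D)^{10}$. A path is \emph{short} if its length is at most $2D$; such a path has at most $3D$ vertices. Our first lemma says that short paths survive the deletion of a small set.

\begin{lemma}\label{lemma:short}
For every $W\subseteq V(G)$, the set $V(G)\setminus W$ can be partitioned into at most $\Delta|W|+1$ classes such that any two vertices of a class are joined by a short path in $G-W$. In particular, every shortest path in $G-W$ has at most $3D(\Delta|W|+1)$ vertices.
\end{lemma}
\begin{proof}
Let $T$ be a breadth-first search tree of $G$, and take the components of $T-W$ as classes. A shortest path in $G-W$ has at most $2D+1$ vertices in each class.
\end{proof}

Let $H$ be a subgraph of $G$. Disjoint non-empty sets $X_1,\dots,X_n\subseteq V(H)$ form a \emph{row of cells} in $H$ if, for $1<j<n$, all neighbors in $H$ of vertices of $X_j$ lie in $X_{j-1}\cup X_j\cup X_{j+1}$. A \emph{jump} with \emph{index} $j$, where $1<j<n$, is a short $H$-path which starts in $X_j$ and ends outside $X_{j-1}\cup X_j\cup X_{j+1}$. It need not end in a cell. A family of jumps is \emph{scattered} if its members are disjoint and their indices pairwise differ by at least two.

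\begin{lemma}\label{lemma:jumps}
Let $X_1,\dots,X_n$ be a row of cells in $H$.
\begin{enumerate}[label=(\alph*)]
\item Let $P$ be a short path starting in $X_j$, where $2D+1<j<n-2D$. Then $P$ contains a jump whose index is within $2D$ of $j$, or every vertex of $P$ in $H$ lies in a cell $X_i$ with $|i-j|\le2D$.
\item If $M\ge1$ is an integer and $n\ge qM$, then there is a scattered family of $M$ jumps.
\end{enumerate}
\end{lemma}
\begin{proof}
Consecutive visits of $P$ to $H$ are joined by an edge of $H$ or by a short $H$-path. There are at most $2D$ such steps, and until one of them is a jump, each changes the index of the cell by at most one. This proves (a).

For (b), mark one vertex of $X_j$ for every multiple $j\le n-10D$ of $10D$. We choose the jumps one at a time, assigning each to a different mark. Suppose that fewer than $M$ have been chosen, and let $W$ be the set of their vertices. At least $\frac{qM}{10D}-2-M-3DM>\Delta|W|+1$ unassigned marks lie outside $W$. By Lemma~\ref{lemma:short}, two of them are joined by a short path avoiding $W$. By (a), this path contains a jump whose index is within $2D$ of that of the first mark, and we assign it to this mark. The resulting family is scattered.
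\end{proof}

We next explain how to reroute a cycle. The basic move replaces three subpaths running side by side with a single one.

\begin{lemma}\label{lemma:three}
Let $P,P',P''$ be disjoint subpaths of a cycle $C$, and let $J_1,R_1,J_2,J_3,R_2,J_4$ be disjoint $C$-paths which start on $P$ in this order. Suppose that $R_1,R_2$ end on $P'$, and that $J_1,J_2,J_3,J_4$ end on $P''$ in this order. Then there is a cycle formed by $R_1$, $R_2$, one of $J_1,J_2$, one of $J_3,J_4$, and edges of $C$, which contains all edges of $C$ outside $P\cup P'\cup P''$, contains the subpath of $P$ between $J_2$ and $J_3$, and avoids the interior of the subpath of $P'$ between $R_1$ and $R_2$.
\end{lemma}
\begin{proof}
Orient $P,P',P''$ from left to right so that the $C$-paths meet them in the listed order. We replace them by three disjoint paths: a \emph{left cap} joining two left ends, a \emph{right cap} joining two right ends, and a \emph{through path} joining the remaining two ends.

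On the left there are two options. The cap may join the left ends of $P$ and $P''$ via $J_1$, while the through path starts on $P'$ and moves to $P$ along $R_1$. Or the cap may join the left ends of $P$ and $P'$ via $R_1$, while the through path starts on $P''$ and moves to $P$ along $J_2$. The through path then follows $P$ to the start of $J_3$. Independently, there are two symmetric options on the right: a cap via $J_4$ with the through path using $R_2$, or a cap via $R_2$ with the through path using $J_3$.

The rest of $C$ consists of three paths which pair up the six ends, and either one or all three of them join a left end to a right end. In the first case, one of the other two joins two left ends and one joins two right ends; we choose each cap so that it does not join that same pair. In the second case, we choose any left cap, and then a right cap which does not join the two partners of its ends. In both cases the six paths form a single cycle, which has the required properties.
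\end{proof}

A \emph{partition into sections} of a subgraph $H$ is a collection of disjoint paths in $H$, possibly single vertices, which cover $V(H)$ and do not contain the edge $e$. We fix a proper $2$-coloring of every section. An $H$-path has \emph{type} $0$ if the coloring of its ends extends to a proper $2$-coloring of the path, and type $1$ otherwise. The length of a $2$-colored cycle has the same parity as its number of monochromatic edges, which gives the following.
\begin{itemize}
\item[$(*)$] Let $C$ be a cycle partitioned into sections. Let $C'$ be a cycle formed by disjoint $C$-paths and edges of $C$, including all edges of $C$ which lie in no section. If $C'$ uses an even number of $C$-paths of type $1$, then $C$ and $C'$ have the same parity.
\end{itemize}

A \emph{ladder} consists of two disjoint paths $A,B$, its \emph{rails}, and disjoint $A$--$B$ paths, its \emph{rungs}, which meet both rails in the same order from left to right. A \emph{subladder} consists of some of the rungs and the minimal subpaths of the rails containing their ends. If $C$ is a cycle partitioned into sections, a ladder is \emph{on $C$} if each rail is contained in a section and the rungs are $C$-paths of one type. If there are at least $t$ rungs, we can split them into consecutive groups of size between $t$ and $2t$, and cut both rails into corresponding subpaths. The two subpaths belonging to a group form a \emph{$t$-cell}, and the $t$-cells form a row of cells in $C$.

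\begin{lemma}\label{lemma:reroute}
Let $g\ge3$, $M\ge2$ and $t\ge M+q$ be integers. Let $C$ be a cycle partitioned into at most $g$ sections. Consider a ladder on $C$ with rails $A,B$, cut into $t$-cells, and a scattered family of $400g$ jumps for these cells. Then there is a cycle $C'$ of the same parity as $C$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $C'$ is formed by edges of $C$, at most four rungs and two of the jumps.
\item $C'$ contains all edges of $C$ outside the sections containing the rails and at most one further section, which contains an end of one of the jumps.
\item Some subladder with $M$ rungs meets $C'$ precisely in its rail contained in $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
If a jump has its ends in cells $X_i$ and $X_j$ with $i<j$, call $\{i,\dots,j\}$ its \emph{interval}. Note that $j\ge i+2$.

Suppose first that five jumps have pairwise disjoint intervals. Among them are two, $J$ and $J'$, of the same type, such that either each has its ends on a single rail or each joins the two rails. In the former situation we replace the two subpaths of the rails between their ends by $J$ and $J'$. In a cell strictly inside the interval of $J$, the new cycle then contains one rail and avoids the other.

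In the latter situation, take a cell strictly inside the interval of $J$, and let $R$ be its leftmost rung disjoint from $J\cup J'$. On each rail delete the edges and inner vertices of the subpath between the ends of $J$ and $R$, and add $J$ and $R$. This connects the left part of each rail to the right part of the other. Doing the same for $J'$ restores the original pairing of the ends of the rails, so we again have a cycle. In the part of the chosen cell to the right of $R$, it contains one rail and avoids the other.

Now suppose that no five jumps have pairwise disjoint intervals. Then some four indices meet all the intervals. Deleting them splits the row into at most five stretches of consecutive cells, and every jump which starts in a stretch ends outside it. Hence at least $(400g-4)/20\ge10(g+2)$ jumps of one type start in the same stretch and on the same rail. Let $P$ be the part of this rail in the stretch, and $P'$ the corresponding part of the other rail. Deleting $V(P\cup P')$ from the sections leaves at most $g+2$ paths, so ten of these jumps end on one such path $P''$. Four of the ten, say $J_1,\dots,J_4$, meet $P$ and $P''$ in the same order.

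As the family is scattered, there is a cell strictly between the starts of $J_i$ and $J_{i+1}$ for $i=1,2,3$. Choose rungs $R_1$ and $R_2$ avoiding the four jumps in the first and the third of these cells, and apply Lemma~\ref{lemma:three}. In the second cell, the resulting cycle contains one rail and avoids the other.

In every case we have used two jumps of one type and either zero or two rungs. The two jumps meet at most $6D$ rungs, and $t-6D-1\ge M+2$. So there is a subladder with $M+2$ rungs which meets the new cycle in precisely one of its rails. If this rail lies in $B$, replace it by the path formed by the two outer rungs and the other rail. The $M$ inner rungs now give (iii). Properties (i) and (ii) hold by construction, and the parity is correct by $(*)$.
\end{proof}

The following structure will carry the cycle of length $N$.

\begin{definition}
A \emph{necklace} $S$ is the union of a cycle $C$ through $e$ and at most $q^3$ disjoint cycles, called \emph{beads}. Each bead has at most $3s$ vertices, does not contain $e$, and meets $C$ in a path with at least one edge. The ends of this path split the bead into two \emph{sides}, and the \emph{difference} of the bead is the absolute difference of their lengths. Every choice of one side in each bead determines a cycle through $e$ in $S$, called a \emph{main cycle}. The \emph{string} of $S$ is obtained from $S$ by deleting the vertices of all beads.
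\end{definition}

When we say that two necklaces share a bead, we mean that it has the same sides in both. Our first use of Lemma~\ref{lemma:reroute} is to shorten a necklace slightly without losing any bead.

\begin{lemma}\label{lemma:shorten}
Let $S$ be a necklace whose string has $m\ge N/2$ vertices. Then there is a necklace with the same beads whose string has $m-x$ vertices, for some even $x$ with $0<x\le m^{0.9}$.
\end{lemma}
\begin{proof}
Let $C$ be a main cycle, and let $Y$ be the set of vertices of the beads, so that $|Y|\le3sq^3\le m/q^{16}$. Partition $C$ into at most $5m^{0.1}$ sections, each of which is either a side of a bead or a path in the string with at most $m^{0.9}/3$ vertices.

We first find more than $m/q^4$ disjoint short $C$-paths avoiding $Y$, all of whose ends are at mutual distance greater than $q$ along $C$. Suppose that at most $m/q^4$ have been chosen. Let $W$ consist of $Y$, the vertices of the chosen paths, and all vertices within distance $q$ along $C$ of their ends. Then $|W|\le6m/q^3$. Take $\lfloor m/q^2\rfloor$ vertices at mutual distance at least $q^2$ along $C$. More than $\Delta|W|+1$ of them lie outside $W$, so two are joined by a short path in $G-W$. This path contains a $C$-path whose ends are at distance at least $q^2/(2D)>q$ along $C$, which we add to our family. At the end we keep a subfamily $\mathcal R$ of at least $m/(2q^4)$ paths of one type.

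It suffices to find a cycle $C'$ of the same parity as $C$ which arises by deleting parts of at most three sections in the string and adding at most six short $C$-paths avoiding $Y$, and which omits the edges of a subpath of $C$ between two ends of members of $\mathcal R$. Indeed, then $\ell(C)-m^{0.9}\le\ell(C')\le\ell(C)-q+12D$, and $C'$ forms a necklace with the beads of $S$. Suppose for a contradiction that there is no such cycle.

Consider the members of $\mathcal R$ with both ends in a given section. If the subpaths of the section between their ends were disjoint for two of them, we could replace these subpaths to obtain $C'$. So these subpaths pairwise intersect, and since their ends are distinct they share an edge. Split the section at this edge, keeping its coloring. There are now at most $g:=\lceil10m^{0.1}\rceil$ sections, and every member of $\mathcal R$ joins two different sections. If two members join the same two sections and their ends alternate around $C$, we obtain $C'$ by adding both and deleting the subpath between their ends in each of the two sections. Hence the members joining any two sections are the rungs of a ladder on $C$ with these sections as rails.

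Cut every such ladder with at least $2q$ rungs into $2q$-cells, and choose for it a maximal scattered family of jumps avoiding $Y$. Each family has fewer than $400g$ members, as otherwise Lemma~\ref{lemma:reroute} with $M=2$ gives $C'$. Let $W'$ consist of $Y$ and the vertices of all chosen jumps. Then $|W'|\le|Y|+1200Dg^3\le2m/q^{16}$.

Call $R\in\mathcal R$ \emph{quiet} if it avoids $W'$, its ladder has been cut into cells, and the index of its cell differs by more than $2D+1$ from the first index, the last index, and the indices of all jumps chosen for this ladder. At most $|W'|+g^2(400g+2)(4D+3)\cdot4q\le3m/q^{16}$ members are not quiet, so at least $m/q^5$ are quiet.

Suppose that a short path in $G-W'$ joins an end of a quiet path $R$, lying in the cell $X_j$ of its ladder, to an end of a quiet path $R'$. By maximality, no jump for this ladder which avoids $W'$ has its index within $2D$ of $j$. By Lemma~\ref{lemma:jumps}(a), the end of $R'$ lies in a cell $X_i$ of this ladder with $|i-j|\le2D$. Now $R'$ is itself a short $C$-path avoiding $W'$, so it is not a jump, and its other end also lies on the rails. Therefore $R'$ is a rung of the same ladder, belonging to $X_i$. Given $R$, this leaves at most $(4D+1)\cdot4q\le q^2$ possibilities for $R'$. By Lemma~\ref{lemma:short}, there are at most $q^2(\Delta|W'|+1)<m/q^5$ quiet paths, a contradiction.
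\end{proof}

Our second use of Lemma~\ref{lemma:reroute} is to turn arbitrary paths attached to a necklace into local alternatives. A \emph{detour} of a necklace $S$ is an $S$-path whose ends are joined by a path in the string not containing $e$; the latter path is its \emph{span}. Detours are \emph{independent} if they are disjoint, their spans are disjoint, and the cycles which they form with their spans all have the same parity. \emph{Taking} a detour means replacing its span by it. Taking an even number of independent detours gives a necklace with the same beads, and preserves the parity of every main cycle.

\begin{lemma}\label{lemma:detours}
Let $S$ be a necklace with at most $3N$ vertices, let $M\ge h$ be an integer, and let $\mathcal P$ be a family of $M^{10}$ disjoint $S$-paths, each with a designated first vertex. Then there is a necklace $S'$ with $M$ independent detours such that the following hold.
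\begin{enumerate}[label=(\roman*)]
\item $S'$ lies in the union of $S$, at most four members of $\mathcal P$, and at most two short paths.
\item The beads of $S'$ are all but at most $9D$ of the beads of $S$, and the string of $S'$ contains all but at most $3s$ vertices of the string of $S$. Some main cycle of $S'$ has the same parity as some main cycle of $S$.
\item All the spans lie on one path in the string of $S'$, which has at most $s$ vertices and is also a path in $S$.
\item Each detour is either a member of $\mathcal P$, or consists of two members of $\mathcal P$, whose first vertices are its ends, and a path in $S$ with at most $s$ vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
Partition $S$ into sections with at most $s$ vertices, each of which lies in the string, lies in the interior of a side, or is a single end of a side. This can be done with at most $3N/s+5q^3+1\le h$ sections. Each section meets at most one bead, and each main cycle either contains it or avoids it. At least $M^{10}/(4h^2)\ge M^7$ members of $\mathcal P$ start in the same section, end in the same section, have the same type, and, if the two sections coincide, go in the same direction along it. Let $C$ be a main cycle containing the section in which they start.

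Suppose that the two sections coincide, and consider the subpaths of this section between the ends of these members. If $M$ of the subpaths are disjoint, let $S'$ consist of $C$ and the beads not meeting the section, and we are done. Otherwise $M^6$ of the subpaths share an edge, and deleting this edge separates their first vertices from their last vertices.

So we may assume that there are disjoint paths $A,B$, each contained in a section, and $M^6$ members of $\mathcal P$ of one type leading from $A$ to $B$. Some $M^3$ of them are the rungs of a ladder with rails $A,B$. If $C$ avoids $B$, let $S'$ consist of $C$ and the beads which meet neither $A$ nor $B$.

If $C$ contains $B$, cut the ladder into $3M$-cells. There are at least $M^2/6\ge400hq$ cells, so Lemma~\ref{lemma:jumps}(b), applied to $C$, gives a scattered family of $400h$ jumps. Let $C'$ be given by Lemma~\ref{lemma:reroute}, with $2M$ in place of $M$. Let $S'$ consist of $C'$ and those beads of $S$ which meet neither the at most three sections in part (ii) of that lemma nor the two jumps used by $C'$. Since the rungs are $S$-paths, $S'$ is a necklace, and at most $3+6D\le9D$ beads are lost.

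In both cases some subladder with $2M$ rungs meets $S'$ precisely in its rail contained in $A$, and this rail lies in the string of $S'$. Group its rungs into consecutive pairs, and join the two rungs of each pair along $B$. This gives $M$ disjoint detours with disjoint spans. Each forms an even cycle with its span, because all rungs have the same type.
\end{proof}

We now turn to the construction of beads, which is where $3$-connectivity is needed. Let $S$ be a necklace and let $F$ be a cycle disjoint from $S$. We write $\Out(F)$ for the component of $G-V(F)$ containing $S$. Two vertices $u,v$ of $F$ are \emph{linked} if there are disjoint paths from $u$ and $v$ to $S$ which meet $F$ only in $u$ and $v$. The \emph{difference} of the pair is the absolute difference of the lengths of the two $u$--$v$ paths in $F$. A difference has \emph{scale $1$} if it is $1$ or $2$, and for $d\ge q$ it has \emph{scale $d$} if it lies in $[d,8d]$.

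\begin{lemma}\label{lemma:bead}
Let $d$ be an integer with $d=1$ or $d\ge q$. Let $S$ be a necklace, and let $Z$ be a cycle disjoint from $S$ with $3d\le\ell(Z)\le3s$. Then there is a cycle $F$ disjoint from $\Out(Z)$, with $\ell(F)\le3s$, which has a linked pair with difference of scale $d$.
\end{lemma}
\begin{proof}
Let $F$ be any cycle disjoint from $\Out(Z)$, so that $\Out(Z)\subseteq\Out(F)$. Call a vertex of $F$ \emph{exposed} if it has a neighbor in $\Out(F)$. By Menger's theorem there are three pairwise linked exposed vertices. Moreover, if $u,w$ are linked and $v$ is a third exposed vertex, then $v$ is linked to $u$ or to $w$. To see this, follow a path from $v$ through $\Out(F)$ until it first meets $S$ or one of the two paths linking $u$ and $w$. Thus being equal or not linked is an equivalence relation on the exposed vertices, with at least three classes.

Let $d=1$. Among the cycles of length at most $3s$ disjoint from $\Out(Z)$, choose $F$ with $\Out(F)$ maximal. We claim that all its vertices are exposed. Otherwise, let $I$ be a maximal subpath of $F$ with no exposed vertex, let $a,b$ be its two neighbors on $F$, and let $I'$ be the non-empty path $F-V(I)-\{a,b\}$. Let $P$ be a shortest $I$--$I'$ path in the connected graph $G-\{a,b\}$. It is an $F$-path, it avoids $\Out(F)$ because $I$ has no exposed vertex, and $\ell(P)\le s$ by Lemma~\ref{lemma:short}. The path $P$ and the shorter path in $F$ between its ends form a cycle of length at most $3s$. This cycle avoids $\Out(F)$ and one of the exposed vertices $a,b$, contradicting the choice of $F$.

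If $\ell(F)=2k+1$ and no two vertices at distance $k$ on $F$ are linked, then there is only one equivalence class. If $\ell(F)=2k$ and no two vertices at distance $k-1$ are linked, then there are at most $\gcd(k-1,2k)\le2$ classes. So some linked pair has difference $1$ or $2$.

Now let $d\ge q$. Among the cycles of length at least $3d$ disjoint from $\Out(Z)$, let $F$ be a shortest one. Then $\ell(F)\le\ell(Z)\le3s$. Among three pairwise linked vertices, two are at distance at most $\ell(F)/3$ on $F$, so their difference is at least $d$. This suffices if $\ell(F)\le8d$, so assume $\ell(F)>8d$.

The ends of any $F$-path of length at most $D$ avoiding $\Out(F)$ are then at distance at most $D$ on $F$. Otherwise this path and the longer path in $F$ between its ends would contradict the choice of $F$. Following a shortest path from a vertex of $F$ to $S$ until just before it enters $\Out(F)$, we see that every vertex of $F$ is within distance $D^2$ on $F$ of an exposed vertex. Since there is more than one class, two consecutive exposed vertices $u,w$ are linked, and their distance on $F$ is at most $2D^2+1$. Choose an exposed vertex $v$ within distance $D^2$ of a vertex at distance $\lfloor\ell(F)/2\rfloor-2d$ from $u$ on $F$. The distances on $F$ from $v$ to $u$ and to $w$ both differ from $\ell(F)/2-2d$ by at most $3D^2+2\le d$. One of the pairs $v,u$ and $v,w$ is linked, and its difference lies in $[2d,6d]$.
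\end{proof}

The paths which link different cycles to $S$ may intersect heavily. The last lemma resolves this by giving up most of the cycles and using them as routes for the others.

\begin{lemma}\label{lemma:disjoint}
Let $S$ be a necklace, and let $Q_1,\dots,Q_n$ be disjoint connected sets of vertices of $G-V(S)$, each with a neighbor in $S$. Suppose that $G[Q_i]$ contains a cycle $F_i$ with a linked pair $u_i,v_i$. Then for at least $n/q$ indices $i$ there is an $S$-path $E_i$ whose intersection with $F_i$ is a $u_i$--$v_i$ path, such that the graphs $E_i\cup F_i$ are pairwise disjoint.
\end{lemma}
\begin{proof}
A \emph{leg} of $i$ is a path from $u_i$ or $v_i$ to $S$ which meets $F_i$ only in its first vertex and lies in $Q_i$ apart from its last vertex. Let $r\in\{0,1\}$ and suppose that every index has $r$ disjoint legs. We show how to keep a proportion of at least $1/(12\Delta^2)$ of the indices and enlarge their sets, preserving the hypotheses of the lemma, so that each has $r+1$ disjoint legs. After doing this twice, we form $E_i$ from the two legs of $i$ and a $u_i$--$v_i$ path in $F_i$. Each vertex of $S$ is an end of at most $\Delta$ of these paths, so a proportion of at least $1/(2\Delta)$ of them are pairwise disjoint. This suffices, as $288\Delta^5\le q$.

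Let $x_i\in V(S)$ be a neighbor of $Q_i$, chosen as the end of the leg if $r=1$. Keeping a proportion of at least $1/\Delta$ of the indices, we may assume that the $x_i$ are distinct. Add to $Q_i$ every component of $G-V(S)-\bigcup_jQ_j$ whose neighbors all lie in $Q_i\cup\{x_i\}$. Such a component has a neighbor in $Q_i$, so the sets remain connected and disjoint.

Apply the augmenting form of Menger's theorem in $G-(V(F_i)\setminus\{u_i,v_i\})$. Since $u_i,v_i$ are linked, we obtain $r+1$ disjoint paths from $\{u_i,v_i\}$ to $V(G)\setminus Q_i$, one of which ends in $x_i$ if $r=1$. Let $y_i$ be the end of the remaining path. If $y_i\in V(S)$, then $i$ already has $r+1$ disjoint legs. Otherwise there is a path $R_i$ from $y_i$ to $V(S)\setminus\{x_i\}$ which meets $S$ only in its last vertex, avoids $Q_i$, and meets at most one other set $Q_j$. Indeed, by the previous paragraph we can get from $y_i$ to $V(S)\setminus\{x_i\}$ or to another set $Q_j$, and in the latter case we continue within $Q_j$ to $x_j$.

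A digraph of maximum out-degree at most one has a $3$-colorable underlying graph. So we can keep a third of the indices in such a way that no remaining path $R_i$ meets a remaining set $Q_j$. Let $H$ be the union of the remaining paths $R_i-V(S)$. Consider a component of $H$, and let $k$ be the number of remaining indices $i$ for which it contains $y_i$. If $k=1$, add the component to the corresponding set $Q_i$; then $R_i$ completes the new leg.

If $k\ge2$, root a spanning tree of the component, and repeatedly remove a minimal subtree which consists of a vertex and all its remaining descendants and contains $y_i$ for at least two indices $i$. A vertex equals $y_i$ for at most $\Delta$ indices, so each such subtree accounts for at most $2\Delta$ indices. We obtain at least $(k-1)/(2\Delta)\ge k/(4\Delta)$ disjoint subtrees. For each of them, choose two of its indices $i,j$, keep only $i$, and add the subtree and $Q_j$ to $Q_i$. The new leg continues from $y_i$ through the subtree and $Q_j$ to $x_j\ne x_i$. The other indices of the component are discarded. In total we have kept a proportion of at least $\frac1\Delta\cdot\frac13\cdot\frac1{4\Delta}$ of the indices, as required.
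\end{proof}

We now combine these tools.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The central step is to add many beads of a prescribed scale to a necklace, while losing few of the old beads and little of the string.

\medskip

\textbf{Claim 1.} Let $d$ be an integer with $d=1$ or $q\le d\le N^{0.9}$. Let $S$ be a necklace with at most $q^3-2q^2$ beads whose string has $m\in[N,2N]$ vertices. Then there is a necklace $S^*$ with the following properties.
\begin{itemize}
\item Its beads are all but at most $27D$ of the beads of $S$, together with $2q^2$ new beads whose differences have scale $d$ and are all of the same parity.
\item Its string has at least $m-11s$ vertices.
\item If all beads of $S$ have even difference, then some main cycle of $S^*$ has the same parity as the main cycles of $S$.
\end{itemize}

\begin{proof}[Proof of Claim 1]
We apply Lemma~\ref{lemma:detours} three times: to create cycles along the string, to move the string away from these cycles, and to thread the beads obtained from them.

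\emph{Creating cycles.} The string contains a path with $s$ vertices. As $N^{0.1}\ge q^{10^5}$, we have $3d\cdot qh^{1210}\le s$. So the string contains $qh^{1210}$ consecutive subpaths with $3d$ vertices each, and these form a row of cells in $S$. Lemma~\ref{lemma:jumps}(b) gives a scattered family of $h^{1210}$ jumps. Applying Lemma~\ref{lemma:detours} to it, we obtain a necklace $S_1$ with $h^{121}$ independent detours, which we call \emph{small}.

By parts (iii) and (iv) of that lemma and because the family is scattered, each span is a path in $S$ from some inner cell $X_j$ to a vertex outside $X_{j-1}\cup X_j\cup X_{j+1}$. All vertices of the cells have degree two in $S$, so the span contains a whole cell in its interior. Each small detour therefore forms with its span a cycle of length between $3d$ and $2s+4D\le3s$.

\emph{Moving the string away.} The spans of the small detours lie on one path in the string of $S_1$. Cut this path into $qh^{120}$ cells, each containing at least $q$ of the spans. Lemmas~\ref{lemma:jumps}(b) and~\ref{lemma:detours}, applied to $S_1$, give a necklace $S_2$ with $h^{12}$ independent detours, which we call \emph{large}. As before, the span of each large detour contains a whole cell in its interior.

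Together, $S_2$ and the large detours have at most $18D+6Dh^{12}<qh^{12}/2$ vertices outside $S_1$. The interiors of the small detours are disjoint and lie outside $S_1$. Hence, for at least half of the large detours, the interior of the span contains the span of a small detour whose interior avoids $S_2$ and all large detours. Take $2qh^{10}$ such large detours, and call the resulting necklace $S_3$. For the $i$-th of them, let $Q_i$ consist of the inner vertices of its span and the vertices of one such small detour. The sets $Q_i$ are disjoint and connected, avoid $S_3$, and have neighbors in $S_3$. Each contains a cycle $Z_i$ with $3d\le\ell(Z_i)\le3s$.

Note that $S$ has at most $2N+3sq^3$ vertices, and that $S_1,S_2,S_3$ have at most $36D+6Dh^{12}$ vertices outside $S$. So all these necklaces have at most $3N$ vertices, as Lemma~\ref{lemma:detours} requires.

\emph{Threading the beads.} Apply Lemma~\ref{lemma:bead} to $S_3$ and each $Z_i$, obtaining a cycle $F_i$ with a linked pair whose difference has scale $d$. Add to $Q_i$ all vertices outside $\Out(Z_i)$, so that $Q_i$ contains $F_i$ and is still connected. The sets also remain disjoint. Indeed, for $j\ne i$ the original set $Q_j$ lies in $\Out(Z_i)$. Every component of $G-V(Z_j)$ other than $\Out(Z_j)$ avoids $Z_i$ and has a neighbor in $Z_j$, so it lies in $\Out(Z_i)$ too.

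Keep $qh^{10}$ indices for which the differences have the same parity. Lemma~\ref{lemma:disjoint} gives $h^{10}$ disjoint $S_3$-paths $E_i$, and from these Lemma~\ref{lemma:detours} gives a necklace $S_4$ with $h$ independent detours. In each detour select one of the paths $E_i$ contained in it. The cycle $F_i$ is disjoint from $S_3$ and from $E_j\cup F_j$ for all $j\ne i$. For all but at most $6D$ detours, it also avoids the two short paths in Lemma~\ref{lemma:detours}(i). Take $2q^2$ such detours and add their cycles $F_i$ as beads. This defines $S^*$.

Each application of Lemma~\ref{lemma:detours} costs at most $9D$ beads and $3s$ vertices of the string. We took detours twice, each time an even number of them and at a cost of at most $s$ vertices of the string. This gives the first two properties. If all beads of $S$ have even difference, then within each of $S,S_1,\dots,S_4$ all main cycles have the same parity. This parity is passed on at every step, which gives the third property.
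\end{proof}

Let $\rho$ be the largest integer with $q^\rho\le N^{0.9}$, and note that $1\le\rho<10^6$.

\medskip

\textbf{Claim 2.} There is a necklace whose string has at least $N$ vertices, which has a main cycle of length congruent to $N$ modulo $2$, and whose beads can be divided into classes $\mathcal B_0,\dots,\mathcal B_\rho$ as follows. Each class has more than $q^2$ beads, and the differences of the beads in $\mathcal B_j$ have scale $q^j$ and are all of the same parity.

\begin{proof}[Proof of Claim 2]
Start with the given cycle through $e$, viewed as a necklace without beads. Its string has $L\ge N+N^{1-c}$ vertices. For $j=0,\dots,\rho$ in turn, first apply Lemma~\ref{lemma:shorten} as long as the string has more than $2N$ vertices, and then apply Claim~1 with $d=q^j$ to create $\mathcal B_j$.

After any application of Lemma~\ref{lemma:shorten}, the string has at least $2N-(2N)^{0.9}\ge N+N^{1-c}$ vertices. The applications of Claim~1 cost at most $11\cdot10^6s\le N/q^{19}\le N^{1-c}$ vertices in total. So the string always has at least $N$ vertices. There are never more than $2\cdot10^6q^2\le q^3-2q^2$ beads, so Claim~1 is applicable throughout. Every class retains at least $2q^2-27\cdot10^6D>q^2$ beads.

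If some bead of the final necklace has odd difference, then there are main cycles of both parities. Otherwise no bead of odd difference was ever created, since every class survives. Then, by Claim~1 and Lemma~\ref{lemma:shorten}, the lengths of all main cycles are congruent to $L$, and hence to $N$, modulo $2$.
\end{proof}

In the necklace from Claim~2, choose a main cycle $C$ with $\ell(C)\equiv N\pmod2$ which uses the shorter side of all beads but at most one. This is possible, because switching the side of a single bead of odd difference corrects the parity if necessary. We have $\ell(C)\ge N$. As long as $\ell(C)>N$, the string has at least $N-3sq^3\ge N/2$ vertices, and we apply Lemma~\ref{lemma:shorten}, replacing $C$ by the main cycle which uses the same sides. When this process stops, the \emph{deficit} $N-\ell(C)$ is even and satisfies
$$0\le N-\ell(C)\le N^{0.9}<q^{\rho+1}.$$

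We remove the deficit by switching beads to their longer sides, leaving the possible exceptional bead untouched. For $j=\rho,\dots,1$, form $8q$ disjoint pairs of beads in $\mathcal B_j$. Switching both beads of a pair lengthens $C$ by an even number between $2q^j$ and $16q^j$. If the deficit is less than $16q^{j+1}$, we switch pairs as long as it is at least $16q^j$. This uses at most $8q$ pairs and leaves a non-negative even deficit less than $16q^j$. After the step $j=1$, the deficit is even and less than $16q$. The differences in $\mathcal B_0$ are all equal to $1$ or all equal to $2$, so switching a suitable number of these beads gives a main cycle of length exactly $N$. It contains $e$, which proves the theorem.
\end{proof}

It remains to derive the corollaries and to give the construction for Proposition~\ref{prop:example}.

\begin{proof}[Proof of Corollary~\ref{cor:mod}]
Put $\varepsilon:=1/(3K)$. A large $n$-vertex $\alpha$-expander has diameter $O_\alpha(\log n)$, because balls grow by a factor of at least $1+\alpha$ until they cover more than half of the vertices. By Theorem~\ref{thm:fk} it has a cycle of length $L\ge\lfloor a_2n\rfloor$. For large $n$ we have $(\Delta D)^K\le\sqrt n$, so by Theorem~\ref{thm:main} the cycle lengths include an arithmetic progression with difference $2$ and at least $a_2n/3$ terms. It meets every residue class modulo every odd $k\le a_2n/3$.
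\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:eg}]
Jackson and Wormald~\cite{jw} proved that there is $\gamma=\gamma(\Delta)>0$ such that every $3$-connected $n$-vertex graph of maximum degree at most $\Delta$ has a cycle $C$ of length at least $n^\gamma/2$. Put $\varepsilon:=\gamma/(4K)$, and let $n$ be large and $D\le n^\varepsilon$. A shortest path between two vertices at distance $\lfloor\ell(C)/2\rfloor$ on $C$ contains a $C$-path $P$ whose ends are at distance at least $\lfloor\ell(C)/2\rfloor/D\ge n^{\gamma/2}$ on $C$. Two of the three paths between these ends in $C\cup P$ form an even cycle, and its length $L$ is at least $n^{\gamma/2}$. Since $(\Delta D)^K\le\Delta^Kn^{\gamma/4}\le L/4$, Theorem~\ref{thm:main} gives cycles of all even lengths in $[L/4,L/2]$. One of these lengths is a power of two.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
For $i\in\mathbb Z_m$, take a copy of $K_{2,2}$ with parts $\{a_i,a_i'\}$ and $\{b_i,b_i'\}$, which we call a \emph{square}, and add the pair of \emph{connectors} $b_ia_{i+1}$ and $b_i'a_{i+1}'$. The resulting graph is cubic and has diameter at most $m+2$. The paths $a_ib_i'a_i'b_ia_{i+1}$ form a Hamilton cycle.

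An edge cut which splits no square, or at least two squares, has at least four edges. A cut which splits exactly one square contains two edges of this square and at least one connector, since the other squares induce a connected graph to which all four of its vertices are attached. So the graph is $3$-edge-connected and, being cubic, $3$-connected.

The number of edges which a cycle uses from a pair of connectors has the same parity for all pairs. A cycle of length less than $2m$ avoids some pair, so it uses both edges of $j\ge0$ consecutive pairs and no other connector. If $j=0$, its length is $4$. Otherwise it has exactly two edges in each of the $j+1$ squares it visits, and its length is $4j+2$.
\end{proof}

\section{Conclusion}\label{sec:op}

We have seen that in sparse $3$-connected graphs of small diameter, parity is essentially the only obstruction to shortening a cycle to a prescribed length. We close with three questions.

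\begin{itemize}
\item Can the lower end of the interval in Theorem~\ref{thm:main} be replaced by $O_\Delta(D)$? This would match Proposition~\ref{prop:example}, and for expanders it would match the logarithmic lower end in Theorem~\ref{thm:fk}.
\item Can the dependence on $\Delta$ be removed? This would answer the question of Martinsson and Steiner in full. A different mechanism would be needed, since a wheel has no two disjoint cycles and hence no necklace with two beads.
\item Does every sufficiently large $3$-connected cubic graph have a cycle whose length is a power of two? By Corollary~\ref{cor:eg}, only graphs whose diameter is polynomial in their order remain to be considered.
\end{itemize}

\end{document}
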